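\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}
\def\Id{\mathrm{Id}}
\def\e{\epsilon}

\begin{document}

\title[An elementary proof of a criterion of conformality]
{An elementary proof of the periodic criterion of conformality for linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya proved that a H\"older continuous linear cocycle
over a transitive Anosov diffeomorphism is conformal, or isometric, in some
H\"older continuous Riemannian metric provided that its periodic data is
uniformly quasiconformal, or bounded. We give a short proof of this theorem
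which uses no invariant measures. A recursive inequality for the norms of the
iterates takes the place of Lyapunov exponents, and a single point of
continuity takes the place of measurable rigidity.
\end{abstract}

\maketitle


\section{Introduction}

A basic problem about linear cocycles over hyperbolic systems is to decide
which of their properties can be read from periodic orbits. Let $f$ be a
diffeomorphism of a compact manifold $\M$ and let $\E$ be a finite dimensional
vector bundle over $\M$. A linear cocycle $F$ over $f$ is a continuous family
of linear isomorphisms $F_x:\E_x\to\E_{fx}$. We write $F^n_x:\E_x\to\E_{f^nx}$,
$n\in\Z$, for its iterates. If all $F_x$ are conformal in a continuous
Riemannian metric on $\E$, then the distortion
$\|F^n_x\|\cdot\|(F^n_x)^{-1}\|$ is bounded in every continuous metric.
Kalinin and Sadovskaya established a strong converse \cite[Theorem 1.1]{KS10},
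and the purpose of this paper is to prove it by elementary means.

\begin{theorem}\label{main}
Let $f$ be a transitive $C^1$ Anosov diffeomorphism of a compact manifold $\M$,
and let $F$ be a $\beta$-H\"older linear cocycle over $f$ on a $\beta$-H\"older
vector bundle $\E$, where $0<\beta\le1$.
\begin{itemize}
\item[(a)] If $\;\sup\,\{\,\|F^k_p\|\cdot\|(F^k_p)^{-1}\| :\ f^kp=p,\ k\ge1\,\}<\infty$,
then $\E$ has a $\beta$-H\"older Riemannian metric in which every $F_x$ is conformal.
\vskip.1cm
\item[(b)] If $\;\sup\,\{\,\|F^k_p\|,\ \|(F^k_p)^{-1}\| :\ f^kp=p,\ k\ge1\,\}<\infty$,
then $\E$ has a $\beta$-H\"older Riemannian metric in which every $F_x$ is an isometry.
\end{itemize}
\end{theorem}

The norms may be taken in any continuous metric on $\E$. In \cite{KS10} the
theorem is stated for $f$ of class $C^2$.

The original proof has two stages. The first one shows that the distortion is
bounded. It begins with Kalinin's periodic approximation of Lyapunov
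exponents \cite{K11}, which rests on the Oseledets theorem and Pesin theory.
From this it derives uniform subexponential growth, then estimates along
stable and unstable leaves, and then a bound along a dense orbit. The second
stage finds a measurable invariant conformal structure using nonpositive
curvature of $SL(d,\R)/SO(d)$. Its continuity is proved using the theorems of
Lusin and Birkhoff and an ergodic measure with local product structure.
Part (b) then follows from the Liv\v{s}ic theorem.

Later work on Banach cocycles found substitutes for some of these tools.
Grabarnik and Guysinsky \cite{GG} and Kalinin and Sadovskaya \cite{KS19}
obtained subexponential growth from the subadditive ergodic theorem and a lemma
of Karlsson and Margulis instead of the Oseledets theorem. Invariant norms were
constructed without curvature in \cite{KS18}. In these papers both stages
still depend on ergodic theory.

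We keep the two stages and remove ergodic theory from each of them. In the
first stage we compare an orbit segment with a periodic orbit by a telescoping
sum, as in \cite{GG,KS19}. Those papers apply the comparison to carefully
chosen segments of a typical orbit. We apply it to all segments. This gives
an inequality involving only the numbers $\max_x\|F^n_x\|$, and their
boundedness follows by induction. In the second stage we write down an invariant
metric by a formula. By Baire's theorem it has a point of continuity, and
we show that one such point suffices. Part (a) reduces to (b) by
normalizing the determinant.

Besides Baire's theorem, we quote only the textbook properties of Anosov
diffeomorphisms listed in Section \ref{anosov}. Periodic approximation of
exponents and continuity of measurable invariant structures are bypassed,
not reproved. We also do not treat the separate result
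\cite[Theorem 1.3]{KS10} on two-dimensional fibers.

Section \ref{properties} states the three propositions that make up the
argument. Section \ref{preliminaries} collects the background, and
Section \ref{proofs} contains the proofs.


\section{Properties of bounded cocycles}\label{properties}

\noindent{\bf Standing assumptions.} {\em From now on $f$, $\M$, $\E$, $F$,
and $\beta$ are as in the first sentence of Theorem \ref{main}, and $d$ is
the dimension of the fibers of $\E$.}
\vskip.1cm

The main step is to pass from periodic orbits to all orbits.

\begin{proposition}\label{bound}
Suppose that there is a constant $C$ such that $\|F^k_p\|\le C$ for all
$k\ge1$ and $p=f^kp$. Then $\;\sup\,\{\|F^n_x\|:\ x\in\M,\ n\ge0\}<\infty$.
\end{proposition}

When the inverses $(F^k_p)^{-1}$ are bounded as well, this is contained in
\cite[Theorem 1.2]{K11}. Applied to $e^{-s}F$, the proposition turns a periodic
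bound $Ce^{sk}$ into a global bound $C'e^{sn}$. For comparison,
\cite[Corollary 1.6(i)]{KS19} gives $C_\e e^{(s+\e)n}$ for each $\e>0$, but
does not require transitivity.

We call $F$ {\em bounded} if there is $K$ such that $\|F^n_x\|\le K$ for all
$x\in\M$ and $n\in\Z$. Let $g=\{g_x\}_{x\in\M}$ be a family of inner products
on the fibers, with no regularity assumed. We call $g$ {\em invariant} if
$g_{fx}(F_xu,F_xv)=g_x(u,v)$ for all $x\in\M$ and $u,v\in\E_x$, and
{\em bounded} if for some $b\ge1$
\begin{equation}\label{b}
 b^{-1}\|v\|^2\le g_x(v,v)\le b\,\|v\|^2
 \quad\text{for all } x\in\M,\ v\in\E_x .
\end{equation}

\begin{proposition}\label{existence}
A bounded cocycle has a bounded invariant family of inner products which is
continuous at some point of $\M$.
\end{proposition}

The construction is a dual form of the invariant norm $\sup_n\|F^n_xv\|$ from
\cite{KS18}, followed by the Binet--Legendre averaging over a unit ball
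\cite{MT}. The invariant objects in \cite{KS10,KS18} are, like ours, pointwise
limits of continuous ones. There this fact serves to prove measurability.

\begin{proposition}\label{holder}
Suppose that a bounded cocycle has a bounded invariant family of inner products
which is continuous at some point of $\M$. Then this family agrees on a dense
set with a $\beta$-H\"older invariant Riemannian metric.
\end{proposition}

The proof is a topological version of the Hopf-type argument for
\cite[Proposition 2.3]{KS10}: approaches to the point of continuity replace
visits to a Lusin set. For an earlier topological form of Hopf's argument
see \cite{C}.


\section{Preliminaries}\label{preliminaries}

For a point $x\in\M$ and $i\in\Z$ we abbreviate $x_i=f^ix$.

\subsection{Anosov diffeomorphisms}\label{anosov}
We use the following standard facts about a transitive Anosov diffeomorphism,
see \cite[Sections 1.4 and 6.4]{KH} and in particular \cite[6.4.15--17]{KH}.
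The constants $c\ge1$, $0<\lambda<1$, and $\delta_0>0$ depend only on $f$.

\begin{itemize}
\item[(A1)] {\em Dense orbits.} Let $Y$ be the set of points whose
$\alpha$-limit set and $\omega$-limit set both equal $\M$. Then $Y$ is
invariant and dense.
\vskip.1cm

\item[(A2)] {\em Local product structure.} If $\dist(x,y)<\delta_0$, there is
a point $w$ such that $\dist(x_n,w_n)$ and $\dist(y_{-n},w_{-n})$ are at most
$c\lambda^n\dist(x,y)$ for all $n\ge0$.
\vskip.1cm

\item[(A3)] {\em Anosov Closing Lemma.} For each $\delta>0$ there is $\e>0$
with the following property. If the points $u(0),\dots,u(k)=u(0)$ satisfy
$\dist(fu(i),u(i+1))<\e$ for $0\le i<k$, then there is $p=f^kp$ with
$\dist(u(i),p_i)\le\delta$ for $0\le i<k$.
\vskip.1cm

\item[(A4)] {\em Exponential closeness.} If $\dist(x_i,y_i)\le\delta<\delta_0$
for $0\le i\le n$, then
$\dist(x_i,y_i)\le c\,\delta\,\lambda^{\min\{i,\,n-i\}}$ for $0\le i\le n$.
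\end{itemize}

These facts allow us to close any orbit segment after a bounded delay. This is
a simple case of Bowen's specification \cite{B}, and we include the proof.

\begin{lemma}\label{closing}
For each $\delta>0$ there is $L$ such that for any $x\in\M$ and $n\ge1$ there
is a point $p=f^kp$ with $n\le k\le n+L$ and
$$
 \dist(x_i,p_i)\le\delta\,\lambda^{\min\{i,\,n-1-i\}}
 \quad\text{for } 0\le i\le n-1 .
$$
\end{lemma}

\begin{proof}
We may assume that $\delta<\delta_0$. Take $\e$ given by (A3) for $\delta/c$
and a point $y\in Y$. Choose $0<\ell<L$ so that both $\{y_j: 0\le j<\ell\}$
and $\{y_j:\ell\le j\le L\}$ meet every open ball of radius $\e$. Given $x$ and
$n$, there are $0\le s<t\le L$ with $\dist(y_s,x_n)<\e$ and $\dist(y_t,x)<\e$.
Apply (A3) to the sequence
$$
 x_0,\,\dots,\,x_{n-1},\ y_s,\,\dots,\,y_{t-1},\ x_0,
$$
for which $k=n+t-s$. Then apply (A4) to $x$ and $p$ for $0\le i\le n-1$.
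\end{proof}

\subsection{H\"older continuous bundles and cocycles}\label{bundles}
The bundle $\E$ and the cocycle $F$ are $\beta$-H\"older if $\E$ has a finite
atlas of charts $\phi_{j,x}:\E_x\to\R^d$, $x\in U_j$, in which the transition
matrices and the matrices $A_x$ of $F_x$ are locally $\beta$-H\"older in $x$.
In this case $F^{-1}$ is a $\beta$-H\"older cocycle over $f^{-1}$.

To compare different fibers we embed $\E$ in a trivial bundle, as in
\cite[Section 2.2]{KS13}. Let $\{\psi_j\}$ be a smooth partition of unity
subordinate to $\{U_j\}$. The map $v\mapsto(\psi_j(x)\phi_{j,x}v)_j$ identifies
$\E_x$ with a subspace of a fixed Euclidean space $\R^N$, and we use the induced
norm on $\E_x$. Let $\pi_x$ be the orthogonal projection onto $\E_x$. For
$n\ne0$ we identify $F^n_x$ with the $N\times N$ matrix $F^n_x\pi_x$, which has
the same norm, and we set $F^0_x=\Id$. Then $F^n_x=F_{x_{n-1}}\cdots F_{x_0}$
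as matrices for $n\ge1$.

In a chart the embedding is a locally $\beta$-H\"older $N\times d$ matrix $J_x$
of rank $d$. With $J_x^+=(J_x^TJ_x)^{-1}J_x^T$ we have $\pi_x=J_xJ_x^+$ and
$F_x=J_{fx}A_xJ_x^+$. Hence $\pi_x$ and $F_x$ are $\beta$-H\"older matrix
functions on $\M$. We fix $H$ such that $\|F_x-F_y\|\le H\dist(x,y)^\beta$ for
all $x,y\in\M$. The telescoping identity
$$
 F^n_x-F^n_y=\sum_{i=0}^{n-1}F^{n-1-i}_{x_{i+1}}\,(F_{x_i}-F_{y_i})\,F^i_y
$$
then gives, for all $x,y\in\M$ and $n\ge1$,
\begin{equation}\label{tel}
 \|F^n_x-F^n_y\|\le H\sum_{i=0}^{n-1}
 \|F^{n-1-i}_{x_{i+1}}\|\cdot\dist(x_i,y_i)^\beta\cdot\|F^i_y\| .
\end{equation}
We denote $\theta=\lambda^\beta<1$.


\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{bound}}
Let $a_n=\max_x\|F^n_x\|$. We may assume that $C\ge1$. For $\delta>0$ take $L$
from Lemma \ref{closing} and set
$$
 D_\delta=C\cdot\max\,\{\|F^{-j}_y\|:\ y\in\M,\ 0\le j\le L\}\ \ge1 .
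$$
Given $x\in\M$ and $n\ge1$, let $p=f^kp$ be the point given by the lemma.
Since $F^n_p=F^{n-k}_pF^k_p$, we have $\|F^n_p\|\le D_\delta$. Also,
$\dist(x_i,p_i)^\beta\le\delta^\beta(\theta^i+\theta^{n-1-i})$, so \eqref{tel}
yields
$$
 \|F^n_x\|\le D_\delta+H\delta^\beta\sum_{i=0}^{n-1}
 (\theta^i+\theta^{n-1-i})\,a_i\,a_{n-1-i}.
$$
Taking the maximum over $x$ and using the symmetry $i\leftrightarrow n-1-i$,
we obtain
\begin{equation}\label{rec}
 a_n\le D_\delta+2H\delta^\beta\sum_{i=0}^{n-1}\theta^i a_i\,a_{n-1-i}
 \qquad\text{for all } \delta>0 \text{ and } n\ge1 .
\end{equation}

Let $\rho=\limsup a_n^{1/n}$, which is finite since $a_n\le a_1^n$. We claim that
\begin{equation}\label{claim}
 \text{if } r\ge1 \text{ and } r>\theta\rho, \quad\text{then}\quad
 \sup_n\, a_n/r^n<\infty .
\end{equation}
Indeed, for such $r$ the series $S=\sum_{i\ge0}(\theta/r)^ia_i$ converges by the
root test. Fix $\delta$ so small that $4H\delta^\beta S\le1$. We show by
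induction that $a_n\le2D_\delta r^n$. This is true for $a_0=1$. If it is true for
all indices less than $n$, we use it to estimate the factors $a_{n-1-i}$ in
\eqref{rec} and get
$$
 a_n\le D_\delta+2H\delta^\beta\cdot 2D_\delta\, r^{n-1}S
 \le D_\delta+D_\delta\, r^{n-1}\le 2D_\delta\, r^n .
$$
This proves \eqref{claim}.

By \eqref{claim}, $\rho\le r$ for every $r>\max\{1,\theta\rho\}$. Thus
$\rho\le\max\{1,\theta\rho\}$, and as $\theta<1$ this forces $\rho\le1$.
So \eqref{claim} applies with $r=1$, and the sequence $a_n$ is bounded.
\qed

\subsection{Proof of Proposition \ref{existence}}
Let $\|F^n_x\|\le K$ for all $x\in\M$ and $n\in\Z$. In the dual space $\E_x^*$
we consider the closed convex set
$$
 B_x=\{\,\xi\in\E_x^*:\ |\xi(v)|\le\|F^n_xv\|
 \ \text{ for all } v\in\E_x \text{ and } n\in\Z\,\}.
$$
Taking $n=0$ shows that $B_x$ lies in the unit ball. It contains the ball of
radius $1/K$ about $0$, since $\|F^n_xv\|\ge\|v\|/K$. Therefore the formula
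\begin{equation}\label{g}
 g_x(u,v)=\frac1{\vol B_x}\int_{B_x}\xi(u)\,\xi(v)\,d\xi,
 \qquad u,v\in\E_x,
\end{equation}
defines inner products satisfying \eqref{b} with $b$ depending only on $K$ and
$d$. The normalization of the Lebesgue measure $d\xi$ does not affect \eqref{g}.
The linear isomorphism $\xi\mapsto\xi\circ F_x$ maps $B_{fx}$ onto $B_x$, and
so it takes the uniform distribution on $B_{fx}$ to the one on $B_x$. Hence
$g$ is invariant.

Define $B^m_x$ and $g^m_x$ in the same way using only $|n|\le m$. The set
$B^m_x$ is the unit ball of the norm
$\xi\mapsto\max_{|n|\le m}\|\xi\circ(F^n_x)^{-1}\|$, which in a chart depends
continuously on $x$. So, as $y\to x$, the indicator function of $B^m_y$ converges
to that of $B^m_x$ outside the null set $\partial B^m_x$. By dominated
convergence, $g^m$ is continuous. The sets $B^m_x$ decrease to $B_x$, and hence
$g^m_x\to g_x$ for every $x$.

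Baire's theorem \cite[Theorem 24.14]{Ke} says that a pointwise limit of a
sequence of continuous maps from a complete metric space to a Euclidean space is
continuous at each point of a dense $G_\delta$ set. Applying it on a closed ball
in a chart, we find an interior point of the ball at which $g$ is continuous.
\qed

\subsection{Proof of Proposition \ref{holder}}
Let $K$ be a bound for the cocycle, let $g$ be the given family with $b$ as in
\eqref{b}, and let $z$ be a point of continuity of $g$. Denote by $G_x$ the
symmetric $N\times N$ matrix of the form $g_x(\pi_x\,\cdot\,,\pi_x\,\cdot\,)$.
Then $G$ is continuous at $z$, and for all $x\in\M$ and $n\in\Z$
\begin{equation}\label{G}
 b^{-1}\pi_x\le G_x\le b\,\pi_x \qquad\text{and}\qquad
 G_x=(F^n_x)^T\,G_{x_n}F^n_x .
\end{equation}

Take $x,y\in Y$ with $\dist(x,y)<\delta_0$, and let $w$ be the point given by
(A2). By \eqref{tel}, for all $n\ge1$
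$$
 \|F^n_x-F^n_w\|\le C_1\dist(x,y)^\beta,
 \quad\text{where } C_1=HK^2c^\beta/(1-\theta).
$$
We express $G_x$ and $G_w$ by \eqref{G} and change one factor at a time to obtain
$$
 \|G_x-G_w\|\le 2bKC_1\dist(x,y)^\beta+K^2\,\|G_{x_n}-G_{w_n}\| .
$$
Since $x\in Y$, there is a sequence of times $n\to+\infty$ along which
$x_n\to z$. Then $w_n\to z$ along the same sequence, so the last term tends
to $0$. Thus
$$
 \|G_x-G_w\|\le 2bKC_1\dist(x,y)^\beta .
$$
Note that $w$ need not belong to $Y$. The same argument for the cocycle $F^{-1}$
over $f^{-1}$ and the points $y$ and $w$ bounds $\|G_y-G_w\|$ by a constant times
$\dist(x,y)^\beta$. Hence $\|G_x-G_y\|\le C_2\dist(x,y)^\beta$ with $C_2$
independent of $x$ and $y$.

As $Y$ is dense, the restriction of $G$ to $Y$ extends to a $\beta$-H\"older
function $\bar G$ on $\M$. As $Y$ is invariant, $\bar G$ satisfies \eqref{G} for
$x\in Y$, and by continuity for all $x\in\M$. So
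$\bar g_x(u,v)=\langle\bar G_xu,v\rangle$, $u,v\in\E_x$, is a $\beta$-H\"older
invariant Riemannian metric.
\qed

\subsection{Proof of Theorem \ref{main}}
(b) Proposition \ref{bound}, applied to $F$ over $f$ and to $F^{-1}$ over
$f^{-1}$, shows that $F$ is bounded. Propositions \ref{existence} and
\ref{holder} then give a $\beta$-H\"older invariant Riemannian metric.
\vskip.1cm

(a) Let $\varphi(x)=|\det F_x|^{1/d}$, where the determinant is computed in
orthonormal bases of $\E_x$ and $\E_{fx}$. This function is positive and
$\beta$-H\"older, so $\hat F_x=F_x/\varphi(x)$ is a $\beta$-H\"older cocycle.
Since $|\det\hat F^k_p|=1$, both $\|\hat F^k_p\|$ and $\|(\hat F^k_p)^{-1}\|$ are
at least $1$. Each of them is therefore at most their product, which equals
$\|F^k_p\|\cdot\|(F^k_p)^{-1}\|$. Thus $\hat F$ satisfies the assumption of (b)
and is isometric in a $\beta$-H\"older Riemannian metric. In this metric
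$F_x=\varphi(x)\hat F_x$ is conformal.
\qed


\begin{thebibliography}{KS19}

\bibitem[B]{B} R. Bowen. {\em Periodic points and measures for Axiom A
diffeomorphisms.} Trans. Amer. Math. Soc. 154 (1971), 377--397.

\bibitem[C]{C} Y. Coud\`ene. {\em Topological dynamics and local product
structure.} J. London Math. Soc. (2) 69 (2004), 441--456.

\bibitem[GG]{GG} G. Grabarnik and M. Guysinsky. {\em Liv\v{s}ic theorem for
Banach rings.} Discrete Contin. Dyn. Syst. 37 (2017). arXiv:1408.5639.

\bibitem[K11]{K11} B. Kalinin. {\em Liv\v{s}ic theorem for matrix cocycles.}
Ann. of Math. 173 (2011), 1025--1042.

\bibitem[KS10]{KS10} B. Kalinin and V. Sadovskaya. {\em Linear cocycles over
hyperbolic systems and criteria of conformality.} J. Mod. Dyn. 4 (2010).
arXiv:1008.2563.

\bibitem[KS13]{KS13} B. Kalinin and V. Sadovskaya. {\em Cocycles with one
exponent over partially hyperbolic systems.} Geom. Dedicata 167 (2013).
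arXiv:1111.3400.

\bibitem[KS18]{KS18} B. Kalinin and V. Sadovskaya. {\em Boundedness,
compactness, and invariant norms for Banach cocycles over hyperbolic systems.}
Proc. Amer. Math. Soc. 146 (2018). arXiv:1608.05758.

\bibitem[KS19]{KS19} B. Kalinin and V. Sadovskaya. {\em Periodic approximation
of Lyapunov exponents for Banach cocycles.} Ergodic Theory Dynam. Systems 39
(2019). arXiv:1608.05757.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt. {\em Introduction to the modern
theory of dynamical systems.} Cambridge University Press, 1995.

\bibitem[Ke]{Ke} A. Kechris. {\em Classical descriptive set theory.}
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[MT]{MT} V. Matveev and M. Troyanov. {\em The Binet--Legendre metric in
Finsler geometry.} Geom. Topol. 16 (2012). arXiv:1104.1647.

\end{thebibliography}

\end{document}
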